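\documentclass[prd,aps,nofootinbib,onecolumn,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\I}{{\cal I}}
\newcommand{\seff}{\sin^2\theta_{\rm eff}}

\begin{document}

\title{Largest lepton-universal contribution to $B\to K^*\ell^+\ell^-$ in the RS$_c$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Data on $B\to K^*\ell^+\ell^-$ and related modes favour a lepton-universal shift $\Delta C_9\simeq-1$, with $\Delta C_{10}\simeq0$. A scan of the Randall-Sundrum model with custodial protection (RS$_c$) found $|\Delta C_9|\lesssim0.002$. We replace the scan by a tree-level inequality, which bounds $\Delta C_9+(1-4s_W^2)\Delta C_{10}$ in terms of meson mixing coefficients, the $W$ mass and the effective weak mixing angle. It includes the complete Kaluza-Klein towers and holds for any increasing warp factor, any bulk masses and any complex quark Yukawa matrices. Unless different operators cancel in meson mixing, it limits a universal shift to about $0.6$. We give explicit parameters which saturate the inequality for vector-like lepton localization. They yield $\Delta C_9=-0.29$ without cancellations, and $\Delta C_9=-1.0$, $\Delta C_{10}\simeq0$ for all three leptons with a cancellation of one part in twelve in $B_s$ mixing.
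\end{abstract}
\maketitle

\section{Introduction}

The tension between the Standard Model (SM) and the angular distributions of $B\to K^*\mu^+\mu^-$ has lasted for more than a decade \cite{Langenbruch}. Its interpretation has changed, since the ratios $R_{K^{(*)}}$ now agree with lepton universality \cite{RK}. Global fits point to a shift of the Wilson coefficient $C_9$ by about $-1$, common to electrons and muons, with little room for a change in $C_{10}$ \cite{Alguero,Greljo}. Hadronic effects can imitate such a shift \cite{ACS}, so it matters whether motivated extensions of the SM can produce it.

We address this question in the Randall-Sundrum model with custodial protection, RS$_c$ \cite{RS,ADMS,ACDP}, whose flavour structure was worked out in \cite{Blanke1,Blanke2,Albrecht,Casagrande}. Biancofiore, Colangelo and De~Fazio studied $B\to K^*\ell^+\ell^-$ in this model \cite{BCD}. They found $|\Delta C_9|_{max}\simeq0.0023$, and concluded that the shift required by the data is not reached. Their scan kept the first Kaluza-Klein (KK) level, real Yukawa couplings, nearly fixed quark bulk masses and leptons close to the UV brane.

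Larger effects were later obtained in warped and composite models by making some leptons composite, with the aim of violating universality \cite{NSS,Carmona,Megias,DI}. The closest work to ours is that of Niehoff, Stangl and Straub \cite{NSS}. In a 4D model with a composite left-handed muon they limited $\Delta C_9^\mu=-\Delta C_{10}^\mu$ by combining $B_s$ mixing with the shift of the Fermi constant. We borrow this strategy. Their limit depends on the compositeness scale and refers to a single flavour-changing coupling. D'Ambrosio and Iyer noticed that $\Delta C_{10}^\mu$ can vanish if the two muon chiralities have similar localization \cite{DI}. Universal effects were considered for elementary leptons in 4D composite models in \cite{NSS2}, and for generic mediators in \cite{Greljo}.

We obtain two results which, to our knowledge, are new. The first is the inequality (\ref{main}), in which the KK scale, the metric and the flavour parameters do not appear. It rests on a positive electroweak sum rule, and on a proof that complex phases cannot hide the left-handed $b\to s$ coupling in $B_s$, $B_d$ and $K$ mixing at once. The second is a set of RS$_c$ parameters which saturates the inequality and gives a universal, vector-like shift of the size preferred by the data. Thus the conclusion of \cite{BCD} does not extend to the whole model. We work at tree level, and all our numbers follow from closed formulae.

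Sec.~\ref{sec:H} fixes the notation, and Sec.~\ref{sec:RS} defines the model. The Wilson coefficients are computed in Sec.~\ref{sec:WC} and bounded in Sec.~\ref{sec:bound}. Sec.~\ref{sec:num} contains the numerical limits and the explicit parameters, and Sec.~\ref{sec:obs} their consequences for the observables. The KK sums, the electroweak corrections and the $B_s$ mixing matrix elements are treated in the Appendices.

\section{Effective Hamiltonians}\label{sec:H}

With $\lambda_t=V_{tb}V_{ts}^*$ and $4G_F/\sqrt2=2/v^2$, the semileptonic terms are
\be
H^{eff}=-\frac{2\lambda_t}{v^2}\frac{e^2}{16\pi^2}\,(\bar s_L\gamma^\mu b_L)\left[C_9\,\bar\ell\gamma_\mu\ell+C_{10}\,\bar\ell\gamma_\mu\gamma_5\ell\right],\label{Heff}
\ee
plus terms with right-handed quarks and coefficients $C_{9,10}^\prime$. We write $C_i=C_i^{SM}+\Delta C_i$. The coefficients for left- and right-handed leptons are $C_{L,R}=C_9\mp C_{10}$. We denote the sine, cosine and tangent of the weak angle by $s_W,c_W,t_W$, and set $c_{2W}=1-2s_W^2$. In the numerics $s_W^2=0.231$.

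The $Z$ couplings of the charged leptons are proportional to $g_L=-c_{2W}/2$ and $g_R=s_W^2$. Hence a flavour-changing $Z$ vertex, whatever its origin, drops out of
\be
\Delta C_\gamma\equiv2s_W^2\,\Delta C_L+c_{2W}\,\Delta C_R=\Delta C_9+(1-4s_W^2)\,\Delta C_{10}\,.\label{Cgamma}
\ee
This is the quantity we shall bound. It differs from $\Delta C_9$ by less than $0.04$ if $|\Delta C_{10}|<0.5$.

For meson mixing, $C_1^{ij}$ ($ij=sb,db,ds$) is the new contribution to the coefficient of $(\bar d_{iL}\gamma_\mu d_{jL})^2$ in the Hamiltonian at the KK scale.

\section{The custodial model with a general warp factor}\label{sec:RS}

The metric is $ds^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2$, with the UV brane at $y=0$ and the IR brane at $y=L$. The function $A(y)$ is increasing and otherwise arbitrary. In the AdS case $A=ky$, and the first KK gauge bosons have mass $2.45f$, where $f=ke^{-kL}$.

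The field content is that of \cite{Albrecht,BCD}. The Higgs field lives on the IR brane, and there are no brane kinetic terms. We assume that lepton flavour is conserved, but not that it is universal. All new states are taken to be heavy compared with the weak scale, and we keep the operators of dimension six.

\subsection{Gauge bosons}

The bulk group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_X\times P_{LR}$, with 4D couplings $g_s,g,g,g_X$ and $g_X^2=g^2s_W^2/c_{2W}$. The gluons, $W_L^\pm$, the photon and $Z$ obey Neumann conditions on both branes, $(++)$. The fields $W_R^\pm$ and $Z_X$ vanish on the UV brane, $(-+)$.

We collect the neutral couplings of each field in a vector $\vec q=(gT_L^3,\,gT_R^3,\,g_XQ_X)$:
\begin{align}
\vec q_{d_L}&=\left(-\tfrac g2,-\tfrac g2,\tfrac23g_X\right),&\vec q_L&=\left(-\tfrac g2,-\tfrac g2,0\right),&\vec q_\nu&=\left(\tfrac g2,-\tfrac g2,0\right),\nn\\
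\vec q_{d_R}&=\left(0,-g,\tfrac23g_X\right),&\vec q_R&=(0,-g,0),&\vec q_H&=\left(-\tfrac g2,\tfrac g2,0\right).\label{charges}
\end{align}
Here $L,R$ refer to the charged leptons and $H$ to the neutral Higgs field. The photon, $Z$ and $Z_X$ form another orthonormal basis, in which $q_f^\gamma=eQ_f$ and $q_f^Z=(g/c_W)\,g_f$, with $g_f=T_L^3-s_W^2Q_f$. The $Z_X$ couplings can always be eliminated through
\be
q_f^{Z_X}q_{f'}^{Z_X}=\vec q_f\cdot\vec q_{f'}-q_f^Zq_{f'}^Z-e^2Q_fQ_{f'}\,.\label{complete}
\ee

\subsection{Fermions}

A fermion of bulk mass $cA'(y)$ has a zero mode with normalized density $\rho_c(y)\propto e^{(1-2c)A(y)}$. We describe it by the fraction lying on the IR side of $y$,
\be
\Omega_c(y)=\int_y^Ldy'\rho_c(y')\in[0,1]\,.
\ee
The Higgs field has $\Omega_H=1$, and a gauge zero mode has $w(y)=1-y/L=\Omega_{1/2}(y)$.

These functions are ordered: $\Omega_c(y)\ge\Omega_{c'}(y)$ for all $y$ if $c\le c'$. Indeed, $\partial_c\Omega_c(y)$ is $-2$ times the covariance, with weight $\rho_c(y')$, of the non-decreasing functions $A(y')$ and $\theta(y'-y)$.

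We call $l(y)$ and $r(y)$ the functions $\Omega$ of the left- and right-handed charged lepton. If ${\cal D}_{L,R}$ rotate the down-type quarks to the mass basis, the flavour-changing gauge couplings are determined by
\be
a_{ij}(y)=\sum_{n=1}^3({\cal D}_L)^*_{ni}({\cal D}_L)_{nj}\,\Omega_{c_{Q_n}}(y)\,,\qquad i\ne j\,,\label{aij}
\ee
and by the analogous right-handed functions $a'_{ij}$. We abbreviate $a=a_{sb}$ and $a'=a'_{sb}$.

\subsection{Sum over the KK towers}

Let us define
\be
(F,G)=L\int_0^Ldy\,e^{2A}FG\,,\qquad\|F\|^2=(F^*,F)\,,\qquad\I[F]=M_W^2\,(F,1)\,.
\ee
The form $(F,G)$ involves no complex conjugation, and $\I[F]$ is dimensionless. The exchange of all massive gauge modes gives
\be
{\cal L}_{eff}=-\frac12\sum_V\left(j^V_\mu,j^{V\mu}\right),\qquad j^V_\mu(y)=\sum_fq_f^V\left[\Omega_f(y)-\epsilon_Vw(y)\right]J_{f\mu}\,,\label{Leff}
\ee
where $J_f$ are the fermion and Higgs currents, $\epsilon_V=1$ for $(++)$ fields and $\epsilon_V=0$ for $(-+)$ fields. For gluons and charged bosons, $q_f^V$ is the coupling times the generator. Such representations of KK sums are known \cite{Casagrande,Cabrer}; we recall the derivation in Appendix~\ref{app:sum}.

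\section{Wilson coefficients from the complete towers}\label{sec:WC}

For lepton chirality $\chi=L,R$, with $\Omega_L=l$ and $\Omega_R=r$, Eqs.~(\ref{complete}) and (\ref{Leff}) give the operator $(\bar s_L\gamma^\mu b_L)(\bar\ell_\chi\gamma_\mu\ell_\chi)$ the coefficient
\be
-(\vec q_{d_L}\cdot\vec q_\chi)\,(a,\Omega_\chi)+\left(\tfrac13e^2+q_{d_L}^Zq_\chi^Z\right)(a,w)\,.\label{contact}
\ee
After symmetry breaking $J_{H\mu}=v^2q_H^ZZ_\mu$ and $M_Z^2=v^2(q_H^Z)^2$. Then (\ref{Leff}) contains a $Z\bar sb$ vertex, and $Z$ exchange adds
\be
\frac{q_\chi^Z}{q_H^Z}\,(\vec q_{d_L}\cdot\vec q_H)\,(a,1)-q_{d_L}^Zq_\chi^Z\,(a,w)\,.\label{Zexch}
\ee
The terms in $q_{d_L}^Zq_\chi^Z$ cancel in the sum. Moreover $\vec q_{d_L}\cdot\vec q_H=0$, which is the custodial protection, and $\vec q_{d_L}\cdot\vec q_L=\vec q_{d_L}\cdot\vec q_R=g^2/2$. The gauge sector therefore contributes
\be
\Delta C_9=-{\cal N}\left(a,\frac{l+r}2-\frac23s_W^2w\right),\qquad\Delta C_{10}=-{\cal N}\left(a,\frac{r-l}2\right),\label{C910}
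\ee
where ${\cal N}=4\pi^2v^2/(s_W^2\lambda_t)=10.36~{\rm TeV}^2/\lambda_t$. Replacing $\vec q_{d_L}$ by $\vec q_{d_R}$ in (\ref{contact}) and (\ref{Zexch}), we also find
\be
\Delta C_9'=-{\cal N}\left(a',\frac l2+r+\frac{1-4s_W^2}2-\frac23s_W^2w\right),\qquad\Delta C_{10}'=-{\cal N}\left(a',r-\frac{1+l}2\right).\label{Cprime}
\ee

For $l=r$, which includes leptons on the UV brane, Eq.~(\ref{C910}) is a pure shift of $C_9$. This differs from the correlation $\Delta C_9\simeq-0.075\,\Delta C_{10}$ of \cite{BCD}, which is the one of $Z$ exchange alone.

Mixing with KK quarks affects (\ref{Heff}) only through the $Z$ vertex. The complete tree-level result for the combination (\ref{Cgamma}) is thus
\be
\Delta C_\gamma=-{\cal N}\left(a,\Omega_\gamma-\tfrac23s_W^2w\right),\qquad\Omega_\gamma=2s_W^2\,l+c_{2W}\,r\,.\label{Cg}
\ee
For meson mixing, Eq.~(\ref{Leff}) and the colour Fierz identity give
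\be
C_1^{ij}=\frac{\bar g^2}2\,(a_{ij},a_{ij})\,,\qquad\bar g^2=\frac{g_s^2}3+\frac{g^2}2+\frac{4g_X^2}9\,.\label{C1}
\ee

\section{Upper bound on the shift of $C_9$}\label{sec:bound}

We bound separately the norms of the two functions in (\ref{Cg}).

\subsection{Quark sector}

$B_s$ mixing measures $(a,a)$ and not $\|a\|^2$. With complex Yukawa couplings the phase of $a(y)$ varies with $y$, and $(a,a)$ can vanish for $a\ne0$. The other two meson systems close this gap, since
\be
\frac{\bar g^2}2\,\|a\|^2\le\hat C\equiv\sqrt{\left(|C_1^{sb}|+|C_1^{db}|\right)\left(|C_1^{sb}|+|C_1^{ds}|\right)}\,.\label{quark}
\ee

To prove this, label the doublets so that $\Omega_1\le\Omega_2\le\Omega_3$. The functions $U=\Omega_3-\Omega_2$ and $V=\Omega_2-\Omega_1$ are non-negative, so $(U,V)\ge0$. By unitarity,
\be
a_{ij}=U\,p_ip_j^*-V\,\tilde p_i\tilde p_j^*\,,\qquad p_i=({\cal D}_L)_{3i}^*\,,\quad\tilde p_i=({\cal D}_L)_{1i}^*\,.\label{UV}
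\ee
The three numbers $\zeta_i=p_i\tilde p_i^*$ add up to zero, and so form a triangle. Let $J$ be twice its area and $\alpha_{ij}$ the interior angle between sides $i$ and $j$. Then
\be
|{\rm Im}\,\zeta_i\zeta_j^*|=|\zeta_i\zeta_j|\sin\alpha_{ij}=J\,,\qquad{\rm Re}\,\zeta_i\zeta_j^*=-|\zeta_i\zeta_j|\cos\alpha_{ij}\,.
\ee

Set $n_{ij}=\|a_{ij}\|^2$ and $m_{ij}=|(a_{ij},a_{ij})|$. The difference $n_{ij}^2-m_{ij}^2$ is four times the Gram determinant of ${\rm Re}\,a_{ij}$ and ${\rm Im}\,a_{ij}$. By (\ref{UV}), these two functions are obtained from $U,V$ with a real matrix of determinant $\pm J$. Hence
\be
n_{ij}^2-m_{ij}^2=4J^2\left[\|U\|^2\|V\|^2-(U,V)^2\right]\equiv\delta^2\label{delta}
\ee
has the same value in the three systems. We claim that
\be
\delta^2\le m_{sb}m_{db}+m_{db}m_{ds}+m_{ds}m_{sb}\,.\label{deltabound}
\ee
We may assume $\delta>0$. For any pair with $\alpha_{ij}\le\pi/2$,
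\be
n_{ij}=|p_ip_j|^2\|U\|^2+|\tilde p_i\tilde p_j|^2\|V\|^2+2|\zeta_i\zeta_j|\,(U,V)\cos\alpha_{ij}\ge2|\zeta_i\zeta_j|\,\|U\|\|V\|\ge\frac\delta{\sin\alpha_{ij}}\,,
\ee
so that $m_{ij}\ge\delta\cot\alpha_{ij}$ by (\ref{delta}). If no angle is obtuse, (\ref{deltabound}) follows because the three pairwise products of the cotangents of a triangle add up to one. If one angle is obtuse, the other two add up to less than $\pi/2$. The product of their cotangents then exceeds one, and a single term of (\ref{deltabound}) suffices.

Finally, $n_{sb}^2=m_{sb}^2+\delta^2\le(m_{sb}+m_{db})(m_{sb}+m_{ds})$, which is (\ref{quark}).

\subsection{Lepton sector}

Consider the shifts from the SM predictions at fixed $\alpha$, $G_F$ and $M_Z$. In $M_W$, and in the effective mixing angle of the lepton $\ell=e,\mu$, lepton compositeness and the $S$ parameter enter with opposite signs and can cancel. No cancellation is possible in the combination
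\be
X_\ell=-\,\delta\seff^\ell-\delta_W\,,\qquad\delta_W=\delta M_W/M_W\,.
\ee
In Appendix~\ref{app:ew} we derive the sum rule
\be
X_\ell=\frac{s_W^2}2\,\I\left[l_e+l_\mu-l_el_\mu\right]+c_{2W}\,\I\left[r\,(1-t_W^2w)+t_W^2w\,l\right]+X_\ell^{mix}\,,\label{sumrule}
\ee
where $X_\ell^{mix}\ge0$ is due to mixing with KK leptons. Every term is non-negative. We also show there that
\be
\I[w^2]\le\frac{X_\ell-c_{2W}\delta_W}{s_W^2}\,.\label{wbound}
\ee

The sum rule implies
\be
\I[\Omega_\gamma^2]\le K\,X_\ell\,,\label{lepton}
\ee
with the following constants:
\begin{itemize}
\item[(i)] $K=8s_W^2=1.85$ for arbitrary lepton bulk masses;
\item[(ii)] $K=(2+8s_W^2)/3=1.28$ if the lepton bulk masses $c_L,c_R$ are the same for $e$ and $\mu$, and $c_{L,R}\ge-1/2$;
\item[(iii)] $K=2/(3-4s_W^2)=0.96$ if in addition $c_L=c_R$, so that $\Delta C_{10}=0$ in (\ref{C910}).
\end{itemize}
The condition $c\ge-1/2$ is natural, since below this value the $(-+)$ partners of a fermion become exponentially light in AdS.

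In case (i), use $l_e+l_\mu-l_el_\mu\ge l$. It is then enough to show that
\be
(2s_W^2l+c_{2W}r)^2\le8s_W^2\left\{\tfrac12s_W^2l+c_{2W}\left[r(1-t_W^2w)+t_W^2wl\right]\right\}
\ee
for $l,r,w\in[0,1]$. The left side is convex in $(l,r)$ and the right side is linear, so only the corners matter. At $(0,0)$ and $(1,0)$ the inequality is evident. At $(0,1)$ it follows from $c_{2W}\le8s_W^2(1-t_W^2)$, that is $0.54\le1.29$. At $(1,1)$ it reads $1\le1.21$.

For the other cases we need
\be
\I[\Omega_c]\ge\tfrac32\,\I[\Omega_c^2]\qquad{\rm for}\quad c\ge-\tfrac12\,,\label{twothirds}
\ee
with equality at $c=-1/2$. Take $x=\Omega_c(y)$ as the integration variable. The measure becomes $h(x)dx$, with $h\propto e^{(1+2c)A}$ non-increasing in $x$. The function $x-\frac32x^2$ has zero integral on $[0,1]$, and turns from positive to negative at $x=2/3$. Therefore
\be
\int_0^1dx\,\left(x-\tfrac32x^2\right)h(x)=\int_0^1dx\,\left(x-\tfrac32x^2\right)\left[h(x)-h(\tfrac23)\right]\ge0\,,
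\ee
which proves (\ref{twothirds}). In particular $\I[2l-l^2]\ge2\,\I[l^2]$.

In case (ii) the ordering of the profiles leaves two possibilities. Either $l\ge r$ for all $y$, or $l\le r$ for all $y$. Using $0\le w\le1$ we get, respectively,
\begin{align}
X_\ell&\ge s_W^2\,\I[l^2]+\tfrac32c_{2W}\,\I[r^2]\,,\label{first}\\
X_\ell&\ge\left(s_W^2+\tfrac32c_{2W}t_W^2\right)\I[l^2]+\tfrac32c_{2W}(1-t_W^2)\,\I[r^2]\,.
\end{align}
By the Cauchy-Schwarz inequality, $X_\ell\ge\beta_L\I[l^2]+\beta_R\I[r^2]$ implies (\ref{lepton}) with $K=4s_W^4/\beta_L+c_{2W}^2/\beta_R$. This equals $(2+8s_W^2)/3$ for the first line and $0.96$ for the second. In case (iii) $\Omega_\gamma=l=r$, and (\ref{first}) gives the result directly.

\subsection{The inequality}

Since $\Omega_\gamma$ and $w$ are non-negative, $(\Omega_\gamma-\frac23s_W^2w)^2\le\Omega_\gamma^2+\frac49s_W^4w^2$. We apply the Cauchy-Schwarz inequality to (\ref{Cg}) and insert (\ref{quark}), (\ref{wbound}) and (\ref{lepton}). This gives our main result:
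\be
\boxed{\;|\Delta C_\gamma^\ell|^2\le\frac{32\pi^4v^4}{s_W^4|\lambda_t|^2M_W^2\,\bar g^2}\;\hat C\left[K\,X_\ell+\frac49s_W^2\left(X_\ell-c_{2W}\delta_W\right)\right]\;}\label{main}
\ee
If the metric is known, the second term in the bracket can be replaced by $\frac49s_W^4\,\I[w^2]$. In AdS this is at most about $10^{-6}$ for $f\ge1$~TeV.

With this replacement the constants in (i) and (iii) cannot be lowered. Take AdS with $kL\to\infty$, so that $w$ is negligible, and put the two light quark doublets on the UV brane. Let ${\cal D}_L$ mix only $s$ and $b$, and neglect the lepton masses. Every step becomes an equality in case (iii) for $c_L=c_R=c_{Q_3}=-1/2$. The same happens in case (i), formally, for $c_L=c_{Q_3}\to-\infty$ and $r=0$.

\section{Numerical analysis}\label{sec:num}

\subsection{Limits}

We use the LEP and SLD average $\seff=0.23153(16)$ \cite{LEP1}, which is dominated by the electron couplings, and $M_W=80.369(13)$~GeV \cite{PDG}. The SM values are $0.23161(4)$ and $80.356(5)$~GeV \cite{PDG}. Adding the errors in quadrature,
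\be
\delta\seff=(-0.8\pm1.6)\times10^{-4},\quad\delta_W=(1.6\pm1.8)\times10^{-4},\quad X_e=(-0.8\pm2.4)\times10^{-4}.\label{ewdata}
\ee
We impose the $2\sigma$ limits $X_e\le4.0\times10^{-4}$ and $\delta_W\ge-2.0\times10^{-4}$.

Let $h_{s,d}$ be the moduli of the new $B_{s,d}$ mixing amplitudes in units of the SM ones. Ref.~\cite{Charles} gives $h_s\le0.12$ and $h_d\le0.26$ at 95\% CL, irrespective of the phases. It also gives the contribution of the left-handed operator, to which we attach the QCD running factor $\eta$:
\be
h_s^{LL}=\eta\,|C_1^{sb}|\,(4.5~{\rm TeV})^2/|\lambda_t|^2\,.\label{hLL}
\ee
We match at $30$~TeV, where $g_s^2=0.83$, $\bar g^2=0.57$ and $\eta=0.87$. Matching at $5$~TeV would lower the limits by about 6\%. We take $|\lambda_t|=0.041$, $|V_{td}/V_{ts}|^2=0.044$, and $|C_1^{ds}|\le10^{-6}~{\rm TeV}^{-2}$ \cite{UTfit}.

Let $\hat h$ be $\hat C$ in the normalization (\ref{hLL}). Then (\ref{main}) reads
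\be
|\Delta C_\gamma^e|\le57.5\,\sqrt{\hat h\,(4.0\,K+0.52)\times10^{-4}}\,.
\ee
If the left-handed operators satisfy the mixing limits on their own, then $\hat h\le0.131$. The results are in Table~\ref{tab}. They apply to electrons, and hence to any universal shift. They are limits for the stated input ranges, not confidence intervals.

\begin{table}[h]
\begin{tabular}{|l|c|c|}\hline
lepton bulk masses&limit on $|\Delta C_\gamma^e|$ for $\hat h\le0.131$&$\hat h$ needed for $|\Delta C_\gamma^e|=1$\\ \hline
(i) arbitrary&$0.59$&$\ge0.38$\\
(ii) universal, $c_{L,R}\ge-1/2$&$0.50$&$\ge0.53$\\
(iii) as (ii), with $c_L=c_R$&$0.44$&$\ge0.69$\\ \hline
\end{tabular}
\caption{Consequences of Eq.~(\ref{main}), for any warp factor and any quark parameters.}\label{tab}
\end{table}

For leptons on the UV brane, $l=r=0$, only the $w$ term of (\ref{Cg}) survives. In AdS $\I[w^2]=M_W^2/(4kLf^2)$, and $\hat h\le0.131$ gives $|\Delta C_\gamma|\lesssim0.02\,({\rm TeV}/f)$. For such leptons the smallness of the effect found in \cite{BCD} thus extends to all quark parameters obeying this condition.

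\subsection{Parameters which saturate the inequality}

We take AdS with $k=10^{19}$~GeV and $f=13$~TeV, so that $kL=34.3$. The bulk masses are
\begin{align}
&c_L=c_R=-\tfrac12\quad(e,\mu,\tau)\,,&&c_{Q_{1,2}}=0.57\,,\quad c_{Q_3}=-\tfrac12\,,\nn\\
&c_{d_{1,2}}=0.57\,,\quad c_{d_3}=\tfrac12\,,&&c_{u_{1,2}}=0.53\,,\quad c_{u_3}=-0.35\,.\label{point}
\end{align}
Let $p_i=({\cal D}_L)^*_{3i}$ and $p'_i=({\cal D}_R)^*_{3i}$. We choose ${\cal D}_{L,R}$ as the minimal rotations with these third rows, and set
\be
p_sp_b^*=\xi\lambda_t\,,\qquad p'_sp_b^{\prime*}=\xi'\lambda_t\,,\qquad p'_d=0\,,
\ee
with $\xi,\xi'$ real. The 4D Yukawa matrices
\be
Y^d={\cal D}_L\,{\rm diag}(y_d,y_s,y_b)\,{\cal D}_R^\dagger\,,\qquad Y^u={\cal D}_LV_{CKM}^\dagger\,{\rm diag}(y_u,y_c,y_t)
\ee
reproduce the quark masses and the CKM matrix by construction. The lepton bulk masses are degenerate, so lepton flavour is conserved automatically.

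In terms of $t=e^{k(y-L)}$ one has $(F,G)=(kL/f^2)\int_0^1dt\,t\,FG$, $w=-\ln t/(kL)$ and $l=r=1-t^2$, up to terms of order $e^{-2kL}$. Hence
\be
(l,1)=\frac{kL}{4f^2}\,,\quad(l,l)=\frac{kL}{6f^2}\,,\quad(w,1)=\frac1{4f^2}\,,\quad(w,l)=\frac3{16f^2}\,,\quad(w,w)=\frac1{4kLf^2}\,.
\ee
The flavour-changing functions are $a=\xi\lambda_t(l-\Omega_{0.57})$ and $a'=\xi'\lambda_t(w-\Omega_{0.57})$, where $\Omega_{0.57}=(t^{-0.14}-1)/120$ is a small correction. Eqs.~(\ref{C910}), (\ref{Cprime}) and (\ref{hLL}) give
\begin{align}
&\Delta C_9=-0.348\,\xi\,,\qquad\Delta C_{10}=0\,,\qquad\Delta C_9'=-0.017\,\xi'\,,\qquad\Delta C_{10}'=0.002\,\xi'\,,\nn\\
&h_s^{LL}=0.169\,\xi^2\,,\qquad h_s\simeq h_s^{LL}\left|1-\frac\kappa{32}\,\frac{\xi'}\xi\right|.\label{values}
\end{align}
Here $\kappa\simeq30$ measures the left-right operators in $B_s$ mixing (Appendix~\ref{app:lr}). Mixing with KK quarks adds $Z\bar sb$ couplings of at most $m_sm_b\max_c\int dy\,e^{2A}/\rho_c\simeq400\,m_sm_b/f^2$, by Eq.~(\ref{KKsum}). This changes the coefficients by less than $0.01$.

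The electroweak shifts follow from Appendix~\ref{app:ew}:
\be
\delta\seff=-3.1\times10^{-4}\,,\qquad\delta M_W=7~{\rm MeV}\,,\qquad X_\ell=2.3\times10^{-4}\,.\label{ewpoint}
\ee
The first two are $1.4\sigma$ and $0.4\sigma$ from (\ref{ewdata}). For $p_d=0$, Eqs.~(\ref{values}) and (\ref{ewpoint}) saturate the AdS form of (\ref{main}), case (iii), to about 1\%.

We single out two points.
\begin{itemize}
\item {\bf Point A}: $\xi=0.83$, $\xi'=0$, $p_d=0$. Then $\Delta C_9=-0.29$, and $\Delta M_s$ increases by just under 12\%, the edge of the range we imposed. No cancellation is involved. The shift is over a hundred times the maximum found in \cite{BCD}.
\item {\bf Point B}: $\xi=2.9$, $\xi'=(32/\kappa)\,\xi\simeq3.1$. Then
\be
\Delta C_9=-1.0\,,\qquad\Delta C_9'=-0.05\,,\qquad|\Delta C_{10}^{(\prime)}|\lesssim0.01
\ee
for $e$, $\mu$ and $\tau$. Both $s$-$b$ mixing angles are about $0.12$. Here $h_s^{LL}=1.4$, and $h_s\le0.12$ as long as $\xi'$ is within 8\% of the value above. A different value of $\kappa$ only rescales $\xi'$.
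\end{itemize}
The use of a right-handed coupling to relax $B_s$ mixing is known from $Z'$ models \cite{Crivellin}. Table~\ref{tab} shows that in RS$_c$ some cancellation between operators is necessary for $\Delta C_\gamma=-1$.

We now check the remaining tree-level constraints.

{\it Yukawa couplings.} The dimensionless 5D couplings are $Y_{ij}/(F_iF_j)$, with $F^2=\rho_c(L)/k$. For $c=-0.5,\,-0.35,\,0.5,\,0.53,\,0.57$ one has $F=1.41,\,1.30,\,0.17,\,0.094,\,0.034$. The largest entry at point B is the $23$ element in the up sector, $1.7\,y_t$. It lies below the perturbativity limit of $3$ adopted in \cite{BCD}.

{\it Other meson systems.} These receive only left-handed contributions, and in the up sector $p$ is replaced by $V_{CKM}\,p$. At point A the $K$ and $B_d$ amplitudes vanish and the $D$ amplitude is negligible. At point B we take $p_d\simeq0.0034\,i$ in the standard CKM convention, which makes $p_up_c^*\simeq0.0019$ real. Then $h_d\simeq0.03$, $|C_1^{ds}|\simeq2\times10^{-9}~{\rm TeV}^{-2}$ and $C_1^{uc}\simeq4\times10^{-8}~{\rm TeV}^{-2}$. The last two are essentially CP conserving, and lie well below the limits $10^{-6}$ and $7\times10^{-7}~{\rm TeV}^{-2}$ \cite{UTfit}.

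{\it $Z$ widths.} By Appendix~\ref{app:ew}, the charged-lepton, invisible and hadronic widths change by $-0.07\%$, $-0.09\%$ and $+0.06\%$. Each change is smaller than the experimental error \cite{LEP1}.

{\it Contact interactions.} The four-lepton coefficients are $g^2(l,l)\simeq4\pi/(30~{\rm TeV})^2$ for $RR$, and half of this for $LL$ and $LR$. They are below the LEP-2 sensitivity \cite{LEP2}. Those between leptons and valence quarks are smaller by a further factor $(w,l)/(l,l)\simeq0.03$.

{\it Spectrum.} The first KK gauge bosons lie near $32$~TeV. The lightest new states are the $(-+)$ partners of the fermions with $c=-1/2$, of mass $f\sqrt{2/(kL)}\simeq3$~TeV.

\section{$B\to K^*\ell^+\ell^-$ and related observables}\label{sec:obs}

Apart from the small $\Delta C_9'$, point B realizes the one-parameter universal scenario of the global fits \cite{Alguero,Greljo}, and shares its predictions for $P_5'$ and the branching fractions. At leading order at large recoil, the position of the zero of the forward-backward asymmetry is proportional to $C_7/C_9$. For $C_9^{SM}=4.07$ it moves up by about 8\% at point A and by about a third at point B. The ratios $R_{K^{(*)}}$ stay close to one, and $B\to K^*\tau^+\tau^-$ is governed by the same coefficients.

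The rate of $B_s\to\mu^+\mu^-$ depends on $C_{10}-C_{10}'$ and changes by about 1\% at most. Since $\vec q_{d_L}\cdot\vec q_\nu=0$, the left-handed $b\to s\nu\bar\nu$ amplitude receives no gauge contribution.

The direct test of this explanation is electroweak. By (\ref{sumrule}), the model requires $\delta\seff+\delta M_W/M_W\le0$ at tree level. By (\ref{main}), at fixed $\hat C$ in AdS, the modulus of this quantity has a lower limit that grows as $|\Delta C_\gamma|^2$.

\section{Conclusions}

We have bounded the tree-level shift of $C_9$ in the RS$_c$ model for all warp factors, bulk masses and quark Yukawa matrices. Without cancellations between operators in meson mixing, the largest universal value of $|\Delta C_9+(1-4s_W^2)\Delta C_{10}|$ lies between about $0.3$ and $0.6$ for our inputs. With an 8\% adjustment in $B_s$ mixing, the model gives $\Delta C_9=-1$ and $\Delta C_{10}\simeq0$ for all leptons.

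This solution has a price. The scale $f=13$~TeV leaves a little hierarchy, and the small lepton masses come from small 5D Yukawa couplings rather than from the geometry. We have not computed loop corrections, including the dipole coefficients. Power counting suggests that top-sector loops can move $X_\ell$ by an amount of order $10^{-4}$. A one-loop analysis and a global fit would therefore be needed to turn our limits into precise confidence intervals.

\appendix

\section{Sums over KK modes}\label{app:sum}

Let $\rho_0>0$ be a normalized density, with IR fraction $\Omega_0$. Consider the modes
\be
-\left(e^{-2A}\rho_0\,\phi_n'\right)'=m_n^2\,\rho_0\,\phi_n\,,\qquad\int dy\,\rho_0\,\phi_n\phi_m=\delta_{nm}\,,
\ee
with $(++)$ or $(-+)$ conditions. Gauge bosons correspond to $\rho_0=1/L$. Fermions correspond to $\rho_0=\rho_c$, with $\phi_n$ the ratio of the $n$-th profile to the massless solution. For any source $\rho$, expanding $\phi$ in modes shows that
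\be
\sum_{m_n\ne0}\frac{\left(\int dy\,\rho\,\phi_n\right)^2}{m_n^2}=\max_\phi\int dy\left[2\rho\,\phi-e^{-2A}\rho_0\,\phi'^2\right].
\ee
The maximum is taken with $\int dy\,\rho_0\phi=0$ in the $(++)$ case ($\epsilon=1$), and with $\phi(0)=0$ in the $(-+)$ case ($\epsilon=0$). Either condition only fixes the additive constant in $\phi$, and leaves $\phi'$ free. For a normalized source, integration by parts gives $\int dy\,\rho\phi=\int dy\,(\Omega-\epsilon\Omega_0)\phi'$. We maximize over $\phi'$ point by point. Applying this to linear combinations of two sources, we obtain
\be
\sum_{m_n\ne0}\frac{\int dy\,\rho_1\phi_n\int dy\,\rho_2\phi_n}{m_n^2}=\int_0^Ldy\,\frac{e^{2A}}{\rho_0}\,(\Omega_1-\epsilon\Omega_0)(\Omega_2-\epsilon\Omega_0)\,.\label{KKsum}
\ee
For $\rho_0=1/L$ this yields (\ref{Leff}).

For $c=-1/2$ in AdS, the lightest $(-+)$ mode is $\phi\propto y$ up to corrections of order $1/(kL)$. Its Rayleigh quotient gives $m^2\simeq2f^2/(kL)$.

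\section{Electroweak corrections}\label{app:ew}

\subsection{Mixing with KK leptons}

The left-handed charged lepton mixes with the $(++)$ tower of $\ell_R$, which has $T_L^3=0$. It also mixes with the $P_{LR}$ partner of that tower, a $(-+)$ field with $T_L^3=-1$ and the same bulk mass. The amplitude for each mode is $m_\ell\phi_n(L)/m_n$. By (\ref{KKsum}), the total probabilities are
\be
P_+=m_\ell^2\int dy\,\frac{e^{2A}}{\rho_{c_R}}(1-r)^2\,,\qquad P_-=m_\ell^2\int dy\,\frac{e^{2A}}{\rho_{c_R}}\ge P_+\,.
\ee
The neutrino mixes with the neutral $(-+)$ members of $(1,3)$ and $(3,1)$, each with probability $P_-/2$. The right-handed lepton mixes only with states of $T_L^3=-1/2$, with some probability $P_R\ge0$.

The shift of a $Z$ coupling is the probability times the change in $T_L^3$. Hence
\be
\delta g_L^{mix}=-\tfrac12(P_--P_+)\le0\,,\qquad\delta g_R^{mix}=-\tfrac12P_R\le0\,.
\ee
The relative shift of the $W$ coupling is $-P_+/2$ from the charged singlet, $-P_-/4$ from the neutral singlet, and $+P_-/4$ from the triplet. These are the standard results for vector-like leptons \cite{delAguila}, and they add up to $-P_+/2$.

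\subsection{Gauge contributions and the sum rule}

The terms of (\ref{Leff}) with two Higgs currents change $M_W^2$ and $M_Z^2$, at fixed Lagrangian parameters, by the relative amounts
\begin{align}
W:&\quad-\I\left[(1-w)^2+1\right]=-2\,\I[1]+\sigma\,,\nn\\
Z:&\quad-\I\left[\frac{(1-w)^2}{c_W^2}+2-\frac1{c_W^2}\right]=-2\,\I[1]+\frac\sigma{c_W^2}\,,\label{masses}
\end{align}
where $\sigma=\I[w(2-w)]$. In AdS these agree with Eq.~(40) of \cite{Casagrande}. The terms with one Higgs current correct the vertices:
\begin{align}
\delta g_f&=\frac{g_f}{c_W^2}\,\I\left[w(1+\Omega_f-w)\right]+(T_R^3-T_L^3)\,\I[\Omega_f]+\delta g_f^{mix}\,,\label{dg}\\
\delta g_{W\ell\nu}/g&=-\I\left[(l-w)(1-w)\right]-\tfrac12P_+\,.
\end{align}
The photon coupling is unchanged.

Muon decay receives two vertex corrections, the shift of the $W$ mass, and the contact term $\I[(l_e-w)(l_\mu-w)]$. Their sum is
\be
\frac{\delta G_F}{G_F}=2\,\I[1]-\gamma\,,\qquad\gamma=\I[l_e+l_\mu-l_el_\mu]+\tfrac12\left(P_+^e+P_+^\mu\right).
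\ee
With (\ref{masses}) we have
\be
G_FM_Z^2\propto\frac{e^2}{s_W^2c_W^2}\left(1+\frac\sigma{c_W^2}-\gamma\right),\qquad G_FM_W^2\propto\frac{e^2}{s_W^2}\,(1+\sigma-\gamma)\,.
\ee
At fixed $\alpha$, $G_F$ and $M_Z$, the coupling $g^2/c_W^2$ therefore changes by the relative amount $\gamma-\sigma/c_W^2$, and
\be
\delta s_W^2=\frac{s_W^2}{c_{2W}}\left(\sigma-c_W^2\gamma\right),\qquad\delta_W=\frac{s_W^2}{c_{2W}}\left(\frac\gamma2-\sigma\right).\label{shifts}
\ee
In the sum $\sigma$ cancels, leaving $\delta s_W^2+\delta_W=-s_W^2\gamma/2$.

From $\seff=g_R/[2(g_R-g_L)]$ one finds $\delta\seff=\delta s_W^2+c_{2W}\delta g_R+2s_W^2\delta g_L$. Inserting (\ref{dg}),
\be
X_\ell=\frac{s_W^2}2\,\gamma+c_{2W}\,\I\left[r+t_W^2w(l-r)\right]+s_W^2(P_--P_+)+\frac{c_{2W}}2P_R\,.
\ee
This is (\ref{sumrule}), with $X_\ell^{mix}\ge0$. It also shows that $\gamma/2\le X_\ell/s_W^2$. Since $w^2\le w(2-w)$, Eq.~(\ref{shifts}) gives $\I[w^2]\le\sigma=\gamma/2-c_{2W}\delta_W/s_W^2$, and (\ref{wbound}) follows.

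For the parameters (\ref{point}), $\I[l]=3.28\times10^{-4}$, $\gamma=4.37\times10^{-4}$ and $\sigma=0.19\times10^{-4}$. The mixing probabilities are negligible.

\section{Left-right operators in $B_s$ mixing}\label{app:lr}

Let $Q_1=(\bar s_L\gamma_\mu b_L)^2$ and $Q_4=(\bar s_Rb_L)(\bar s_Lb_R)$, and let $Q_5$ be $Q_4$ with crossed colour indices. After a Fierz transformation, Eq.~(\ref{Leff}) gives
\be
C_4=-g_s^2\,(a,a')\,,\qquad C_5=\left(\tfrac13g_s^2-2\,\vec q_{d_L}\cdot\vec q_{d_R}\right)(a,a')\,,
\ee
that is $C_4=-0.83\,(a,a')$ and $C_5=-0.31\,(a,a')$, while $C_1=0.285\,(a,a)$. Leading-order running \cite{BJU} from $30$~TeV to $m_b$ gives
\be
C_1\to0.72\,C_1\,,\qquad C_4\to3.8\,C_4+0.98\,C_5\,,\qquad C_5\to0.85\,C_5\,.
\ee
In units of $f_{B_s}^2M_{B_s}^2$ the three matrix elements are $\frac23B_1$, $\frac12(R+\frac16)B_4$ and $\frac16(R+\frac32)B_5$, with $R=M_{B_s}^2/(m_b+m_s)^2=1.60$. For $B_{1,4,5}=0.813,\,1.033,\,0.941$ \cite{HPQCD} they equal $0.54$, $0.91$ and $0.49$.

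The amplitude is then proportional to $(a,a)-\kappa\,(a,a')$, with $\kappa\simeq30$. For the parameters (\ref{point}), $(a,a')/(a,a)=\xi'/(32\,\xi)$, which gives (\ref{values}). The purely right-handed operator amounts to $0.2\%$ of the left-handed one at point B.

\end{document}
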